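\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}

\begin{document}

\title[Powers of Hamiltonian cycles -- a short proof]{Powers of Hamiltonian cycles in randomly augmented Dirac graphs -- a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Antoniuk, Dudek, and Ruci\'nski determined how large $p$ has to be for $G\cup G(n,p)$ to contain the $m$-th power of a Hamiltonian cycle whenever $G$ has minimum degree at least $(1/2+\eps)n$. We give short proofs of their lower and upper bounds. The proofs cover the exceptional cases $m=5,6,9$ together with the general one, and show that the $\eps$-dependent correction to the exponent of $n$ is of order $\eps$.
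\end{abstract}

\maketitle

\section{Introduction}

This paper gives a simpler proof of a theorem of Antoniuk, Dudek, and Ruci\'nski~\cite{ADR} on randomly augmented graphs, a model that goes back to Bohman, Frieze, and Martin~\cite{BFM}. The \emph{$m$-th power} of a graph is obtained by joining every two vertices whose distance is at most $m$. The $m$-th powers of paths and cycles are called \emph{$m$-paths} and \emph{$m$-cycles}, and $\cC_n^m$ denotes the family of $n$-vertex graphs with a spanning $m$-cycle. We write $v_H$ and $e_H$ for the numbers of vertices and edges of a graph $H$, and a.a.s.\ for ``with probability tending to $1$ as $n\to\infty$''.

By Dirac's theorem, an $n$-vertex graph $G$ with $\delta(G)\ge(1/2+\eps)n$ is Hamiltonian. The question is which $p=p(n)$ guarantee, for a given $m\ge2$, that a.a.s.\ $G\cup G(n,p)\in\cC_n^m$.

\subsection{Thresholds and over-thresholds}

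For $m=2,3,4,8$ there is a threshold of the usual kind, equal to $n^{-1}$, $n^{-1}$, $n^{-2/3}$, $n^{-1/3}$, respectively, and $\eps$ affects only constant factors \cite{DRRS,NT,ADRRS}. For all other $m$ it affects the exponent. This was noticed for $m=5$ in~\cite{ADRRS}, and led to the following definition in~\cite{ADR}. A function $\bar d_m(n)$ is an \emph{$m$-Dirac over-threshold} if
\begin{itemize}
\item[(i)] for each $\eps>0$ there is $\mu>0$ such that a.a.s.\ $G\cup G(n,p)\in\cC_n^m$ whenever $\delta(G)\ge(1/2+\eps)n$ and $p\ge\bar d_m(n)n^{-\mu}$, and
\item[(ii)] for each $\mu>0$ there are $\eps>0$ and $n$-vertex graphs $G_\eps$ with $\delta(G_\eps)\ge(1/2+\eps)n$ such that a.a.s.\ $G_\eps\cup G(n,p)\notin\cC_n^m$ whenever $p\le\bar d_m(n)n^{-\mu}$.
\end{itemize}

The over-thresholds for all remaining $m$ were found in~\cite{ADR}. There the lower bound comes from a procedure which rearranges a $2$-colored $m$-path step by step, with separate arguments for $m=6$ and $m=9$. The upper bound combines a lengthy analysis of the densest subgraphs of so-called braids with a rerun of the absorbing proof from~\cite{ADRRS}, which consists of connecting, reservoir, absorbing, and covering lemmas. The sequel~\cite{ADR2}, devoted to larger minimum degrees, relies on the same absorbing proof. As pointed out there, that proof gives a tower-type dependence of $\mu$ on $\eps$ in~(i).

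\subsection{Main results}

Fix $m\ge2$. For $\ell\in[m]=\{1,\dots,m\}$ let
\[
f(\ell)=\frac1\ell\left(\binom\ell2+\binom{m-\ell+1}2\right)=\ell+\frac{m(m+1)}{2\ell}-m-1,
\]
and let $\ell_m$ be the smallest element of $[m]$ at which $f$ is minimal. Both of our proofs rest on viewing $f(\ell)$ as the mean of a nondecreasing sequence. Namely, if $m/2\le\ell\le m$ and $r=m-\ell$, then
\begin{equation}\label{eq:mean}
f(\ell)=\frac1\ell\sum_{j=0}^{\ell-1}\max(j,r),
\end{equation}
because raising each of the numbers $0,1,\dots,r-1$ to $r$ adds $\binom{r+1}2$ to their sum. Note also that
\begin{equation}\label{eq:half}
f(\ell)-\frac\ell2=\frac{r(r+1)-\ell}{2\ell}.
\end{equation}
We state the lower bound in terms of
\[
\alpha_m=\min\bigl\{\max(f(\ell),\ell/2):\ \ell\in[m],\ \ell>m/2\bigr\}.
\]
Clearly $\alpha_m\ge f(\ell_m)$ and $\alpha_m\ge1$, while the choice $\ell=m$ shows that $\alpha_m\le m/2$.

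\begin{theorem}\label{thm:lower}
Let $m\ge2$, $0<\mu\le1$, and $\eps=\mu/(16m)$. There are $n$-vertex graphs $G_\eps$ with $\delta(G_\eps)\ge(1/2+\eps)n$ such that, whenever $p\le n^{-1/\alpha_m-\mu}$,
\[
\lim_{n\to\infty}\PP\bigl(G_\eps\cup G(n,p)\in\cC_n^m\bigr)=0.
\]
\end{theorem}

\noindent Increasing $\mu$, or replacing $\alpha_m$ by $f(\ell_m)$, only shrinks the range of $p$. Hence Theorem~\ref{thm:lower} contains \cite[Theorem~1.1]{ADR}.

\begin{theorem}\label{thm:upper}
Let $m=\ell+r$, where $\ell$ and $r$ are integers with $2\le r\le\ell<r(r+1)$. Let $\eps>0$ and $\mu=\eps/(6m^4)$. If $G$ has $n$ vertices, $\delta(G)\ge(1/2+\eps)n$, and $p\ge n^{-1/f(\ell)-\mu}$, then
\[
\lim_{n\to\infty}\PP\bigl(G\cup G(n,p)\in\cC_n^m\bigr)=1.
\]
\end{theorem}

\noindent This is \cite[Theorem~1.2]{ADR} with an explicit $\mu$. (The wording there formally admits one more pair, $(m,\ell)=(2,1)$, for which the conclusion is false; see Section~\ref{sec:rem}\,II.) The two bounds meet thanks to the following arithmetic fact, also from~\cite{ADR}, which we reprove in Appendix~\ref{app}.

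\begin{prop}\label{prop:lr}
If $m=7$ or $m\ge10$, then $m/2<\ell_m<(m-\ell_m)(m-\ell_m+1)$.
\end{prop}

For these $m$, Theorem~\ref{thm:upper} applies with $\ell=\ell_m$, and $\alpha_m=f(\ell_m)$ by~\eqref{eq:half}. We thus obtain the main result of~\cite{ADR}.

\begin{cor}
If $m=7$ or $m\ge10$, then $\bar d_m(n)=n^{-1/f(\ell_m)}$.
\end{cor}

The other three over-thresholds, found in \cite{ADRRS,ADR}, follow from the same two theorems.

\begin{theorem}\label{thm:small}
We have $\bar d_5(n)=n^{-1/2}$, $\bar d_6(n)=n^{-4/9}$, and $\bar d_9(n)=n^{-2/7}$.
\end{theorem}

For the lower bound we leave the coloring of the $m$-path as it is. We show that some initial segment has large average degree, remove it, and repeat. For the upper bound we first build, deterministically, a spanning $m$-cycle whose edges missing from $G$ lie in short braids. The random graph enters only once, at the very end. Besides Chernoff's bound, we quote four general results, stated in Section~\ref{sec:upper}: the theorems of Frankston, Kahn, Narayanan, and Park, of Koml\'os, of K\H{o}v\'ari, S\'os, and Tur\'an, and of Ore. No lemma from \cite{ADR} or \cite{ADRRS} is used.

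Several ideas are borrowed. Section~\ref{sec:lower} follows the first moment scheme of \cite{ADRRS,ADR}, including the removal of cliques. Peeling off segments with a good average is a device familiar from proofs of the ergodic theorem~\cite{KW}. Braids come from~\cite{ADRRS}, and we insert single vertices into an $m$-path as in~\cite{DRRS,ADRRS}. The use of a random partition to obtain a spread distribution is taken from Kelly, M\"uyesser, and Pokrovskiy~\cite{KMP}. Spread distributions were applied to randomly augmented graphs in~\cite{NP,AKR}, and Koml\'os's theorem in~\cite{HMT}. Chaining complete multipartite pieces, rather than regular pairs, is in the spirit of~\cite{LS}.

\section{Lower bound -- The proof of Theorem~\ref{thm:lower}}\label{sec:lower}

Let $P$ be an $m$-path with vertices $1,2,\dots,L$, in this order, partitioned into sets $A$ and $B$. A subgraph of $P$ is \emph{monochromatic} if it lies within $A$ or within $B$. Let $\deg^+(v)$ be the number of monochromatic edges $vw$ of $P$ with $w>v$. The following lemma is proved in Section~\ref{sec:lemma}.

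\begin{lemma}\label{lem:segment}
Suppose that $L\ge2m$ and $P$ has no monochromatic $K_{m+1}$. Then there are a nonempty initial segment $I$ of $[L]$ and an integer $x$, $m/2<x\le m$, such that $P$ has a monochromatic $K_x$ and
\[
\sum_{v\in I}\deg^+(v)\ge f(x)|I|.
\]
\end{lemma}

We use a variant of the extremal graph from \cite{DRRS,ADR}.

\begin{dfn}\label{dfn:G}
Split $n$ vertices into sets $A$, $B$, $U$ with $|A|=|B|=\lfloor(1/2-\eps)n\rfloor$. Let $G_\eps$ be the complete graph with all edges inside $A$ and all edges inside $B$ deleted. Then $\delta(G_\eps)\ge(1/2+\eps)n$ and $|U|\le2\eps n+2$.
\end{dfn}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Put $\alpha=\alpha_m$, $s=\lceil2\alpha\rceil$, and $L=\lfloor5m/\mu\rfloor$. Then $2\le s\le m$, $3\eps L<1$, and $\mu(L-2m)>2m$. The probability that some $L$ vertices span at least $\alpha(L-2m)$ edges of $G(n,p)$ is
\[
O\bigl(n^Lp^{\alpha(L-2m)}\bigr)=O\bigl(n^{2m-\mu\alpha(L-2m)}\bigr)=o(1).
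\]
Since $\binom s2\ge\alpha(s-1)$, the expected number of copies of $K_s$ in $G(n,p)$ is at most $n^sp^{\binom s2}\le n^{1-\mu}$. So a.a.s.\ there is no such set of $L$ vertices, and some set $D\supseteq U$ with $|D|\le3\eps n$ meets every copy of $K_s$ in $G(n,p)$.

Suppose that both events occur and yet $G_\eps\cup G(n,p)$ has a spanning $m$-cycle. As $L|D|<n$, some $L$ consecutive vertices of the cycle avoid $D$. They form an $m$-path $P$ within $A\cup B$ whose monochromatic edges all belong to $G(n,p)$. Hence every monochromatic $K_x$ in $P$ has $x\le s-1<2\alpha\le m$. If also $x>m/2$, then $f(x)\ge\alpha$ by the definition of $\alpha_m$.

By Lemma~\ref{lem:segment}, $P$ therefore has an initial segment on which the average of $\deg^+$ is at least $\alpha$. Deleting this segment does not change $\deg^+$ on the other vertices, so we may repeat the step until fewer than $2m$ vertices remain. Thus $P$ has at least $\alpha(L-2m)$ monochromatic edges, a contradiction.
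\end{proof}

\section{Proof of Lemma~\ref{lem:segment}}\label{sec:lemma}

A vertex of $A$ with small $\deg^+$ is followed by a large clique in $B$, and the first vertices of that clique have large $\deg^+$. We let $I$ grow just far enough for the gain to cover the loss.

\begin{proof}[Proof of Lemma~\ref{lem:segment}]
Assume that $1\in A$. Let $1=u_1<\dots<u_a$ and $w_1<\dots<w_{m+1-a}$ be the elements of $A$ and of $B$, respectively, in the clique $[m+1]$. Then $\deg^+(1)=a-1$ and $a\le m$. Let $k\ge0$ be the least integer such that
\begin{equation}\label{eq:stop}
\deg^+(u)\ge m-a-k\qquad\text{for all $u\in A$ with $u<w_{k+1}$.}
\end{equation}
This condition is trivial for $k=m-a$, so $k$ exists and $x:=a+k\le m$. Taking $u=1$ gives $m-x<a\le x$, and in particular $x>m/2$. Put
\[
I=[w_{k+1}-1]=\{u_1,\dots,u_c\}\cup\{w_1,\dots,w_k\},\qquad\text{where }1\le c\le a.
\]

We show by induction on $j=0,\dots,k$ that $P$ has a monochromatic $K_{a+j}$ and
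\begin{equation}\label{eq:B}
\deg^+(w_1)+\dots+\deg^+(w_j)\ge a+(a+1)+\dots+(a+j-1).
\end{equation}
For $j=0$ both sums are empty, and the clique is $\{u_1,\dots,u_a\}$. Let $j\ge1$. By the minimality of $k$, condition~\eqref{eq:stop} fails with $j-1$ in place of $k$. So some $u\in A$ with $u<w_j$ has $\deg^+(u)\le m-a-j$. Then at least $a+j$ of the vertices $u+1,\dots,u+m$ (which exist, as $u\le m$) lie in $B$, and they form a clique. This clique begins with $w_{i+1},\dots,w_j$, where $i<j$ is the number of vertices of $B$ preceding $u$. Counting later neighbors within the clique, we get
\[
\deg^+(w_{i+1})+\dots+\deg^+(w_j)\ge(a+j-1)+(a+j-2)+\dots+(a+i).
\]
Adding~\eqref{eq:B} for $i$ completes the induction. In particular, $P$ has a monochromatic $K_x$.

For $i\le c$, the clique $\{u_1,\dots,u_a\}$ and~\eqref{eq:stop} give $\deg^+(u_i)\ge\max(a-i,m-x)$. Together with~\eqref{eq:B} for $j=k$ and the inequality $m-x<a$, this yields
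\[
\sum_{v\in I}\deg^+(v)\ge\sum_{j=a-c}^{x-1}\max(j,m-x).
\]
The right-hand side consists of the $c+k=|I|$ largest terms of the sum in~\eqref{eq:mean} for $\ell=x$. It is therefore at least $f(x)|I|$.
\end{proof}

\section{Upper bound -- The proof of Theorem~\ref{thm:upper}}\label{sec:upper}

Throughout this section $m=\ell+r$, $2\le r\le\ell<r(r+1)$, and $f=f(\ell)$. By~\eqref{eq:mean} and~\eqref{eq:half}, we have $\ell/2<f\le m$.

\begin{dfn}[\cite{ADRRS}]\label{dfn:braid}
A \emph{braid} of length $s$ consists of disjoint ordered $\ell$-cliques $Q_1,\dots,Q_s$ and, for each $i<s$, a \emph{bridge} from $Q_i$ to $Q_{i+1}$: for $0\le j<r$, the vertex followed by exactly $j$ others in $Q_i$ is joined to the first $r-j$ vertices of $Q_{i+1}$.
\end{dfn}

If an $m$-path is cut into blocks of $\ell$ consecutive vertices, then the edges between blocks at distance two form exactly a bridge. Since $m\le2\ell$, there are no edges between blocks farther apart.

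We need two deterministic facts, both proved at the end of the section. The first one takes the place of \cite[Proposition~4.3]{ADR}.

\begin{prop}\label{prop:braid}
If $H$ is a subgraph of a braid and $v_H\ge2$, then $e_H<f\cdot(v_H-1)$.
\end{prop}

\begin{lemma}\label{lem:cycle}
For every $\eta\in(0,1/2)$ there is $n_0$ for which the following holds. Let $V(G)=W_1\cup\dots\cup W_q$, $q\ge3$, be a partition such that, for each $i$, $|W_i|\ge n_0$ and every vertex of $G$ has at least $(1/2+\eta)|W_i|$ neighbors in $W_i$. Then there is an $m$-cycle $C$ with vertex set $V(G)$ such that the graph $R$ formed by the edges of $C$ missing from $G$ has these properties:
\begin{itemize}
\item[(a)] every edge of $R$ lies within $W_i\cup W_{i+1}$ for some $i$ (indices modulo $q$);
\item[(b)] every component of $R$ is a subgraph of a braid of length at most $2\lceil1/\eta\rceil+1$.
\end{itemize}
\end{lemma}

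The missing edges will be supplied by the following result, which is \cite[Theorem~1.6]{FKNP} in its binomial form, specialized to graphs.

\begin{theorem}[Frankston, Kahn, Narayanan, and Park]\label{thm:FKNP}
There is an absolute constant $c_0$ with the following property. Let $R$ be a random subgraph of $K_n$ such that $\PP(J\subseteq R)\le\theta^{e_J}$ for every $J\subseteq K_n$. If $p\ge c_0\theta\log n$, then a.a.s.\ $G(n,p)$ contains one of the possible values of $R$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We may assume that $\eps<1/2$ and that $n$ is large. Let $\eta=\eps/2$ and $q=\lfloor n/\log^2n\rfloor$. Place each vertex of $G$, independently and uniformly, in one of the sets $W_1,\dots,W_q$. The $O(n^2)$ binomial variables $|W_i|$ and $|N_G(v)\cap W_i|$ have means at least $\frac12\log^2n$. By Chernoff's bound, a.a.s.\ all of them are within a factor $1+o(1)$ of their means. So, with probability at least $1/2$, the partition satisfies the assumptions of Lemma~\ref{lem:cycle}. For each such partition fix one graph $R$ given by the lemma. Conditioning on this event, we obtain a random graph $R$, and $G\cup R\in\cC_n^m$ for each of its values.

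Let $J$ be a graph with $e_J\ge1$ contained in some value of $R$, and let $H$ be a component of $J$ with $v_H\ge2$. By~(b), $H$ is a subgraph of a braid and $v_H\le(2\lceil2/\eps\rceil+1)\ell\le6\ell/\eps$. As $\ell f$ is an integer, Proposition~\ref{prop:braid} gives
\[
e_H\le f\cdot(v_H-1)-\frac1\ell\le\rho\cdot(v_H-1),\qquad\text{where }\rho=f-\frac\eps{6m^2}.
\]
Hence $J$ contains a forest with $y\ge e_J/\rho$ edges. By~(a), the event $J\subseteq R$ requires each of these edges to have its ends in equal or cyclically consecutive parts. Before the conditioning this has probability $(3/q)^y$, as one sees by exposing each tree outwards from a root. Therefore
\[
\PP(J\subseteq R)\le2(3/q)^{e_J/\rho}\le\theta^{e_J},\qquad\text{where }\theta=2(3/q)^{1/\rho}=n^{-1/\rho+o(1)}.
\]
Since $1/\rho-1/f>(f-\rho)/m^2=\mu$, we have $p\ge c_0\theta\log n$, and Theorem~\ref{thm:FKNP} completes the proof.
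\end{proof}

The proof of Lemma~\ref{lem:cycle} uses three classical results.
\begin{itemize}
\item \emph{Koml\'os's theorem}~\cite{Komlos}. Let $F$ be a graph with chromatic number $\chi\ge2$, let $\sigma$ be the least size of a color class in a proper $\chi$-coloring of $F$, and let $\chi_{cr}(F)=(\chi-1)v_F/(v_F-\sigma)$. For every $\gamma>0$ and all large $N$, each $N$-vertex graph with minimum degree at least $(1-1/\chi_{cr}(F))N$ has vertex-disjoint copies of $F$ covering all but at most $\gamma N$ vertices.
\item \emph{The K\H{o}v\'ari--S\'os--Tur\'an theorem}~\cite{KST}. For every $b\ge1$, $\beta>0$, and all large $h$, each subgraph of $K_{h,h}$ with at least $\beta h^2$ edges contains $K_{b,b}$.
\item \emph{Ore's theorem}~\cite{Ore}. In an $N$-vertex graph with minimum degree at least $(N+1)/2$, any two vertices are the ends of a Hamiltonian path.
\end{itemize}

\begin{proof}[Proof of Lemma~\ref{lem:cycle}]
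Put $k=\lceil1/\eta\rceil\ge2$. Choose $t\ge2$ so large that $h=kt\ell$ satisfies $\eta h/4\ge4\ell$, and that every subgraph of $K_{h,h}$ with at least $\eta h^2/4$ edges contains $K_{2\ell,2\ell}$. Let $F$ be the complete tripartite graph $K_{h,h,t\ell}$. Fix $\gamma>0$ with
\[
\gamma\le\frac\eta{4v_F}\qquad\text{and}\qquad\gamma+\frac1{2k+1}\le\frac\eta2,
\]
and let $n_0$ be sufficiently large.

\medskip\noindent\textbf{Tiling.}
We have $1-1/\chi_{cr}(F)=\frac12+\frac1{4k+2}<\frac12+\eta$. By Koml\'os's theorem, each $G[W_i]$ contains disjoint copies of $F$, called \emph{tiles}, which leave at most $\gamma|W_i|$ vertices uncovered. Let $N_i$ be the number of tiles in $W_i$. Then $N_i\ge|W_i|/(2v_F)$, so at most $\eta N_i/2$ vertices of $W_i$ are uncovered.

Call the two classes of size $h$ in a tile its \emph{sides}. At most $(\gamma+\frac1{2k+1})|W_i|\le\eta|W_i|/2$ vertices of $W_i$ lie in no side. Hence every vertex of $G$ has at least $(1+\eta)|W_i|/2\ge(1+\eta)hN_i$ neighbors in the $2N_i$ sides in $W_i$. Given a nonempty set $S\subseteq V(G)$, call a side \emph{$S$-rich} if the vertices of $S$ have on average at least $\eta h/4$ neighbors in it. The other sides in $W_i$ account, on average, for at most $\eta hN_i/2$ neighbors altogether, and a rich side for at most $h$. Thus
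\begin{equation}\label{eq:rich}
\text{at least $(1+\eta/2)N_i$ of the $2N_i$ sides in $W_i$ are $S$-rich.}
\end{equation}

Taking $S=\{v\}$, we see that for at least $\eta N_i/2$ tiles in $W_i$ the vertex $v$ has at least $4\ell$ neighbors in each of the two sides. So we can greedily \emph{assign} every uncovered vertex of $W_i$ to such a tile, using no tile twice.

\medskip\noindent\textbf{Ordering the tiles.}
Say that two distinct tiles are \emph{linked} if $G$ has a copy of $K_{2\ell,2\ell}$ between a side of one and a side of the other. Apply~\eqref{eq:rich} with $S$ a side of an arbitrary tile. By the choice of $h$, this tile is linked to at least $(1/2+\eta/4)N_i-1\ge(N_i+1)/2$ tiles in each $W_i$. Pick a tile $T_i$ in each $W_i$, and then a tile $T_i'\ne T_i$ in $W_i$ linked to $T_{i+1}$. By Ore's theorem, the tiles in $W_i$ can be listed from $T_i$ to $T_i'$ so that consecutive ones are linked. Concatenating these lists gives a cyclic order of all tiles.

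Fix a linking copy of $K_{2\ell,2\ell}$ between every two consecutive tiles. In this way each tile receives an \emph{entry set} and an \emph{exit set} of size $2\ell$, each contained in a side.

\medskip\noindent\textbf{Ordering the vertices.}
Consider a tile with sides $X,Y$ and third class $Z$, where $X$ contains the entry set. We split $X$, $Y$, and $Z$ into \emph{blocks} of size $\ell$. First take an entry block within the entry set and a disjoint exit block within the exit set. Next, if a vertex $v$ is assigned to the tile, take two more blocks in $X\cap N_G(v)$ and two more in $Y\cap N_G(v)$. Split the rest arbitrarily. Each side has $kt$ blocks and $Z$ has $t$ blocks, so the blocks can be arranged according to the word
\[
XYZ\,\bigl((XY)^kZ\bigr)^{t-1}(XY)^{k-1}\qquad\text{or}\qquad XYZ\,\bigl((XY)^kZ\bigr)^{t-1}(YX)^{k-1}.
\]
Use the first word if the exit block lies in $Y$, and the second if it lies in $X$. Put the entry block first, the exit block last, and the four blocks chosen for $v$ in positions $4,5,6,7$.

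Doing this in every tile produces a cyclic sequence of blocks $V_1,V_2,\dots$, in which consecutive blocks are completely joined in $G$. Order each block arbitrarily. Let $C'$ be the resulting $m$-cycle on the covered vertices, and let $R'$ consist of its edges missing from $G$. Each edge of $R'$ lies inside a block or in the bridge from some $V_j$ to $V_{j+2}$. In particular, its ends are in the same tile or in consecutive tiles, so $R'$ satisfies~(a).

Let $V_j$ be a $Z$-block other than the last $Z$-block of its tile. Then $V_{j-2},V_{j-1},V_j,V_{j+1}$ lie in one tile and read $XYZX$. Both bridges passing over the gap between $V_{j-1}$ and $V_j$ are thus contained in $G$, and no edge of $R'$ passes over this gap. Every $(2k+1)$-th block of the cyclic sequence is a $Z$-block and, as $t\ge2$, at least one of any two successive $Z$-blocks gives such a gap. These gaps therefore cut the sequence into arcs of at most $4k+2$ blocks. On each arc, $R'$ is contained in two disjoint braids of length at most $2k+1$, one on the odd blocks and one on the even blocks. So $R'$ satisfies~(b).

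Finally, insert each uncovered vertex $v$ between the fifth and the sixth block of its tile, and let $C$ be the $m$-cycle given by the new order. The $2\ell\ge m$ vertices on either side of $v$ are its neighbors in $G$, and no distance between old vertices has decreased. Hence every edge of $R$ is an edge of $R'$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:braid}]
Let $x_i=|V(H)\cap Q_i|$. By shortening the braid we may assume that $x_s\ge1$. We count each edge of $H$ at its earlier end. Let $i<s$, and consider the vertex of $V(H)\cap Q_i$ followed by exactly $j$ others in this set. If it sends an edge of the braid to $Q_{i+1}$, then it has exactly $r$ later neighbors in the braid. Otherwise it has at most $j$ later neighbors in $H$. Therefore
\[
e_H\le\sum_{i<s}\sum_{j=0}^{x_i-1}\max(j,r)+\binom{x_s}2\le f\cdot\sum_{i<s}x_i+f\cdot(x_s-1)=f\cdot(v_H-1).
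\]
The second inequality holds because the inner sum consists of the $x_i$ smallest terms of the sum in~\eqref{eq:mean}, and because $x_s/2\le\ell/2<f$. It is strict if $x_s\ge2$. If $x_s=1$, then the first inequality is strict: the penultimate vertex of $H$ has at most one later neighbor in $H$, while we allowed it at least $r\ge2$.
\end{proof}

\section{Proof of Theorem~\ref{thm:small}}

Theorem~\ref{thm:upper} applies to the pairs $(m,\ell)=(5,3)$, $(6,4)$, $(9,6)$, for which $f(\ell)=2$, $9/4$, $7/2$, respectively. In each case every integer $x>\ell$ has $x/2\ge f(\ell)$. An integer $x$ with $m/2<x<\ell$ exists only for $m=9$, where $x=5$ and $f(5)=4>7/2$. Hence $\alpha_m=f(\ell)$ in all three cases, and Theorem~\ref{thm:lower} gives the matching lower bound. \qed

\section{Concluding remarks}\label{sec:rem}

\subsection*{I}
Let $m\ge5$, $m\ne8$, and $0<\eps\le1/(16m)$. For the worst graphs $G$ with $\delta(G)\ge(1/2+\eps)n$, Theorems~\ref{thm:lower} and~\ref{thm:upper} place the appearance of a spanning $m$-cycle in $G\cup G(n,p)$ in the range
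\[
n^{-1/\alpha_m-16m\eps}\le p\le n^{-1/\alpha_m-\eps/(6m^4)}.
\]
So the correction to the exponent is linear in $\eps$, up to factors depending on $m$. Its exact value, asked for in \cite[Section~6]{ADR}, is not determined here.

\subsection*{II}
The pair $(m,\ell)=(2,1)$, for which $f(\ell)=1$, has to be excluded from Theorem~\ref{thm:upper}. It is implicitly excluded in~\cite{ADR}, where braids require $\ell\ge2$. Indeed, take $\eps=1/10$, any $\mu>0$, and $p=n^{-1-\mu}$. Then a.a.s.\ fewer than $n/3$ vertices of $G_\eps$ lie in $U$ or in an edge of $G(n,p)$. A spanning $2$-cycle would have three consecutive vertices avoiding all of these, and they would form a triangle in the bipartite graph $G_\eps[A\cup B]$.

\subsection*{III}
Lemma~\ref{lem:segment} depends on there being only two colors, so that the successors of a vertex which do not share its color form one monochromatic clique. For minimum degree $(\frac k{k+1}+\eps)n$ there are $k+1$ colors. We do not address this case; see~\cite{ADR2} for nearly matching bounds.

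\appendix

\section{Proof of Proposition~\ref{prop:lr}}\label{app}

Write $\ell=\ell_m$ and $r=m-\ell$. The difference
\[
f(x+1)-f(x)=1-\frac{m(m+1)}{2x(x+1)}
\]
is negative for $1\le x\le m/2$, so $\ell>m/2$. Since $\ell$ is the smallest minimizer, $f(\ell)<f(\ell-1)$, that is,
\[
2\ell(\ell-1)<m(m+1)=\ell^2+(2r+1)\ell+r(r+1).
\]
Suppose that $r(r+1)\le\ell$. Dividing by $\ell$, we get $2\ell-2<\ell+2r+2$, and so $r(r+1)\le\ell\le2r+3$. Then either $r\le1$ and $m\le6$, or $r=2$ and $m\in\{8,9\}$. All these values of $m$ are excluded. \qed

\end{document}
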